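\documentclass[reqno,oneside]{amsart}
\usepackage{times,amssymb,amsthm,eucal}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OB}{\mathcal{O}}
\newcommand{\Vt}{\widetilde V}
\newcommand{\Wt}{\widetilde W}
\newcommand{\ratto}{\dashrightarrow}
\newcommand{\HM}{Horrocks\textup{--}Mumford}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Nef}{Nef}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{convention}{Convention}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Minimal Models of the Horrocks--Mumford Quintic]
{Minimal Models of the Horrocks--Mumford Quintic\\
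and the Second Chern Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fryers's classification of the minimal models of
a general \HM\ quintic.  Minimising an intersection number with $c_2$
shows, before any nef cone is known, that each model is a small resolution
of one of two quintics.  The nef cones, the cone conjectures and the
birational automorphism group follow.  The proof also corrects the count:
two pairs among the eight models listed by Fryers are isomorphic, and
there are exactly six.
\end{abstract}
\maketitle

The zero loci of a pencil of sections of the \HM\ bundle sweep out a
quintic threefold $V\subset\PS^4$, in general with $100$ nodes.
By work of Aure \cite{Aure89} and Borcea \cite{Borcea91}, $V$ has $14$
projective small resolutions and is birational to a second quintic $W$ of
the same kind.

Fryers \cite[Theorem 8]{Fryers01} showed that every minimal model of $V$
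is isomorphic to a resolution of $V$ or $W$.  He sorted the models into
three families, named \emph{tiling}, \emph{pyramid} and \emph{lozengoid}
after their nef cones.  Each family contains infinitely many marked
models, which he reduced up to isomorphism to a list of $2+2+4$.
He also verified Morrison's cone conjectures \cite{Morrison93,Morrison96}
and described $\Bir(V)$.  His method is to build each nef cone in turn by
fitting polyhedra together, and then to inspect what lies across every
face.  We know of no other proof.

Here we reverse the order.  Given a minimal model $X$, consider all
birational maps $f$ from $X$ to $V$ or $W$, and choose one for which
$c_2(X)\cdot f^*\OB(1)$ is least.  A linear inequality shows that this $f$
is a morphism, and the same inequality gives generators for the nef cone
of $X$ (Theorem~\ref{thm:min}).  The isomorphisms between the resolutions
are read from a labelling of the eight orbits of nodes of $V$ and $W$ by
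the vertices of an octagon.

The outcome, Theorem~\ref{thm:main}, is Fryers's theorem with one
correction.  His list of eight models is complete, but its four
lozengoid-type members are isomorphic in pairs, by the explicit map
(\ref{eq:extra}).  So the number of isomorphism classes is six.
Section~\ref{sec:bir} recovers his results on $\Bir(V)$ and the movable
cone conjecture; we do not return to his study of the boundary of the cone.

The twelve divisors and the translations of Section~\ref{sec:res} are
Borcea's.  The shapes of the cones, the idea of passing from one quintic
to its neighbours, and the Coxeter group are Fryers's.  We derive all of
these afresh, and use neither the results of \cite{Fryers01} nor Borcea's
cones of curves.  The monotonicity of $c_2$ under flops is well known, and
is used for boundedness questions in \cite{Wilson17}; we combine it with
the optimality test of the simplex method.

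\subsection*{Terminology: marked models}

A \emph{marked model} is a projective minimal model $X$ with a birational
map $V\ratto X$.  The map identifies $N^1(X)$ with the space $N$ of real
Weil divisor classes on $V$.  Two marked models are regarded as equal if
the induced map between them is an isomorphism, which happens exactly when
their ample cones meet.  The \emph{movable cone} is the convex cone
generated by the movable divisors.  We use three general facts about
Calabi--Yau threefolds.

\begin{itemize}
\item[(G1)] \cite{Kawamata88,Kollar89}
All the marked models are smooth.  If $D$ is an ample divisor on $X$, any
marked model is joined to $X$ by finitely many flops of $D$-negative
extremal rays.  The nef cones, which make up the \emph{movable fan}, give
a locally finite cover of the interior of the movable cone.
\item[(G2)] \cite[(2.1.2)]{Wilson99}
Flopping an extremal ray spanned by a curve $\eta$ adds a positive
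multiple of $\eta$ to the linear form $c_2$ on $N$.
\item[(G3)] \cite{Miyaoka87}
If $D$ is nef on $X$, then $c_2(X)\cdot D\ge0$.
\end{itemize}

\section{\HM\ quintics}\label{sec:hm}

Index the coordinates of $\C^5$ by $\Z_5$, let $\epsilon$ be a primitive
fifth root of $1$, and put
\begin{equation*}
(\sigma x)_i=x_{i+1},\qquad(\tau x)_i=\epsilon^ix_i,\qquad
(\nu x)_i=x_{2i},\qquad\iota=\nu^2.
\end{equation*}
Let $K\cong\Z_5^2$ be the subgroup of $\PGL_5\C$ generated by $\sigma$ and
$\tau$.  Define
\begin{equation*}
T(a,b,x,y)=\sum_{i,j}a_i\,b_j\,x_{i+j}\,y_{i-j}.
\end{equation*}
A dot will mark an argument left free, so that $T(\cdot,\cdot,x,y)$ is a
$5\times5$ matrix and $T(\cdot,b,x,y)$ is a vector.

\HM\ quintics are parametrised by the Grassmannian of lines in $\PS^3$.
We quote the following properties of a general one, $V$.

\begin{itemize}
\item[(H1)] \cite{HorMum73,Aure89}
The singularities of $V$ are $100$ ordinary nodes.  They are the base
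points of a pencil whose general member $A$ is an Abelian surface of
degree $10$.  The graph $\Vt\subset V\times\PS^1$ of the pencil is a small
resolution, whose exceptional curves are sections over $\PS^1$.
The group $\langle K,\iota\rangle$ preserves $A$, and $K$ is the group of
translations of $A$ preserving $\OB(1)$.  The nodes form four $K$-orbits,
exchanged in pairs by $\iota$.  The normaliser of $K$ in $\PGL_5\C$ is
$K\rtimes\SL_2\Z_5$, and its quotient $\mathfrak A_5$ by
$\langle K,\iota\rangle$ acts faithfully on the Grassmannian.
\item[(H2)] \cite[Proposition 2.2]{Aure89} $\dim N=4$.
\item[(H3)] (Moore; see \cite{Aure89,Borcea91}, or \cite[\S2.2]{Lee09} for
a summary.)  There is an automorphism $\beta$ of the space of \HM\
quintics such that, for every node $y$ of $V$,
\begin{equation*}
V=\{\,x\mid\det T(\cdot,\cdot,x,y)=0\,\},\qquad
\beta V=\{\,b\mid\det T(\cdot,b,\cdot,y)=0\,\}.
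\end{equation*}
\end{itemize}

Put $W=\beta V$.  Changing the indices of summation gives
\begin{equation}\label{eq:sym}
T(a,b,x,y)=T(a,\iota b,y,x)=T(b,a,x,\iota y)=T(\nu x,\nu y,a,b).
\end{equation}
In particular $T$ is unchanged when $\nu$ acts on all four arguments.
It is also unchanged by $(\sigma^m,\sigma^n,\sigma^{m+n},\sigma^{m-n})$
and by $(\tau^{-m-n},\tau^{n-m},\tau^m,\tau^n)$.  So elements of $K$
acting on any two arguments can be compensated by elements of $K$ acting
on the other two.

\begin{lemma}\label{lem:beta}
$\beta W=\nu V$.
\end{lemma}

\begin{proof}
Let $y$ be a node of $V$.  Matrices of rank at most $3$ have codimension
$4$, so $\rank T(\cdot,z,\cdot,y)\le3$ for some $z\in\PS^4$, necessarily a
node of $W$.  By (\ref{eq:sym}) the matrix $T(\cdot,\nu y,\cdot,z)$ has
the same rank, so $\nu y$ is a node of $\beta W$.  By (H3), the equation
of $\beta W$ is $\det T(\cdot,\cdot,x,\nu y)=0$, which defines $\nu V$.
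\end{proof}

\begin{convention}
We identify $\beta W$ with $V$ by means of $\nu$.  Since $W$ is general
too, every statement below holds with $V$ and $W$ exchanged.
\end{convention}

The next lemma is a form of the addition formula for theta functions;
compare \cite[\S2]{GroPop98}.

\begin{lemma}\label{lem:add}
Let $x,y\in A$.  If $T(\cdot,\cdot,x,y)$ has rank $4$ and
$T(\cdot,b,x,y)=0$, then $T(\cdot,b,x+c,y+c)=0$ for all $c\in A$.
\end{lemma}

\begin{proof}
On the surface $\{\,(x+c,y+c)\mid c\in A\,\}\subset\PS^4\times\PS^4$ the
bundle $\OB(1,1)$ is numerically $\OB_A(2)$, so it has only $20$
independent sections.  The bilinear forms vanishing on this surface
therefore form a non-zero space, invariant under the diagonal action of
$\sigma$ and $\tau$.  An eigenvector of $\tau$ in it has the shape
$\sum_jb'_ju_{i+j}v_{i-j}$ for some $i$, and $\sigma$ shifts $i$.
Hence $T(\cdot,b',x+c,y+c)=0$ for all $c$, and taking $c=0$ shows that $b$
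is proportional to $b'$.
\end{proof}

\section{Determinantal maps}\label{sec:det}

We begin with a standard property of determinantal quintics.

\begin{lemma}\label{lem:det}
Let $F(u,v,w)$ be a trilinear form on $\C^5$ whose three determinants
define quintics $Q_1$, $Q_2$, $Q_3$ with only ordinary nodes.
Then $F(u,\cdot,\cdot)$ has rank $3$ at $50$ nodes of $Q_1$, and rank $4$
on the rest of $Q_1$.  The equations $F(u,v,\cdot)=0$ define the graph of
a birational map $Q_1\ratto Q_2$.  This graph is a small resolution of
those $50$ nodes, isomorphic to $Q_1$ elsewhere, and its exceptional
curves project to lines in $Q_2$.  The hyperplane classes of $Q_2$ and
$Q_3$ pull back to classes of degree $10$ on $Q_1$, whose sum is the class
of $\OB(4)$.
\end{lemma}

\begin{proof}
The corank is at most the multiplicity of the point.  Near a point of
corank $2$, row and column operations reduce the matrix to
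$I_3\oplus\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)$,
and $p,q,r,s$ are local coordinates because the node is ordinary.
This gives the description of the graph.  It also shows that $\PS^4$ meets
the variety of matrices of rank at most $3$, which has degree $50$,
transversally.  The graph is cut out by five forms of bidegree $(1,1)$,
which gives the degree $\binom52=10$.  Finally, at points of rank $4$ the
adjugate matrix is the product of the two kernel vectors, and its entries
are quartics.
\end{proof}

Let $y$ be a node of $V$ and $z$ a node of $W$.  By (\ref{eq:sym}), the
quintics of $T(\cdot,\cdot,\cdot,y)$ are $W,W,V$, and those of
$T(\cdot,z,\cdot,\cdot)$ are $W,V,V$.  We obtain birational maps
\begin{alignat*}{3}
\phi_y&\colon V\ratto W,&\qquad x&\mapsto b,&\qquad
&\text{where }T(\cdot,b,x,y)=0,\\
\phi_z&\colon W\ratto V,&a&\mapsto v,&
&\text{where }T(a,z,\cdot,v)=0,\\
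t_z&\colon V\ratto V,&v&\mapsto x,&
&\text{where }T(\cdot,z,x,v)=0.
\end{alignat*}
The last identity in (\ref{eq:sym}) shows that exchanging $V$ and $W$
exchanges the first two definitions.  All three maps conjugate $K$ to $K$,
and up to composition with $K$ they depend only on the orbit of the node.

\begin{lemma}\label{lem:oct}
The orbits of nodes can be labelled by $\Z_8$, with even labels for $V$
and odd labels for $W$, so that $\iota$ adds $4$ and the following holds
for every $k\in\Z_8$.  The graph of $\phi_k$ resolves the orbits $k$ and
$k+4$ of the source and the orbits $k\pm1$ of the target, and $\phi_k$
carries the orbit $k\pm2$ locally isomorphically to the orbit $k\pm3$.
\end{lemma}

\begin{proof}
Label the orbits of $V$ so that $\iota$ adds $4$.  In
$T(\cdot,\cdot,y,y)$ the columns $j$ and $-j$ agree, and in
$T(\cdot,\cdot,\iota y,y)$ the rows $i$ and $-i$ agree.  So for even $k$
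the $50$ nodes of $V$ resolved by the graph of $\phi_k$ are the orbits $k$
and $k+4$.  The orbits $k\pm2$ remain singular on the graph, and are
carried to the two orbits of $W$ that it does not resolve.

Give the orbit $\phi_k(k+2)$ the label $k+3$.  By (\ref{eq:sym}),
\begin{equation*}
\phi_x(y)=\iota\phi_y(x)=\phi_{\iota y}(\iota x).
\end{equation*}
Hence $\iota$ adds $4$ to odd labels, and
$\phi_k(k-2)=\iota\phi_{k-2}(k)$ has label $k+5=k-3$.  Thus odd labels
that differ by $4$ or by $2$ belong to different orbits, and the lemma is
proved for even $k$.

The same argument for $W$ gives a labelling that works for the maps
$\phi_z$.  In either labelling, $y$ and $z$ have consecutive labels
exactly when $\rank T(\cdot,z,\cdot,y)=3$.  So the two differ by a
symmetry $k\mapsto\pm k+k_0$ of the octagon $\Z_8$, and such a symmetry
does not affect the statement.
\end{proof}

All formulae below may therefore be relabelled by any symmetry of the
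octagon, exchanging $V$ and $W$ when $k_0$ is odd.

\section{The resolutions of the two quintics}\label{sec:res}

Write $H$ for the hyperplane class of either quintic.  On $V$ define the
twelve \emph{neighbours} of $H$ to be the classes
\begin{equation*}
\Delta_k=\phi_k^*H\quad(k\text{ even}),\qquad
\nabla_j=\phi_{j*}H,\quad\nabla'_j=t_j^*H\quad(j\text{ odd}).
\end{equation*}
They are $K$-invariant, and $\iota^*\Delta_k=\Delta_{k+4}$.
By Lemma~\ref{lem:det} and (\ref{eq:sym}), they have degree $10$ and
\begin{equation*}
\Delta_k+\Delta_{k+4}=\nabla_j+\nabla'_j=4H.
\end{equation*}

Let $\Lambda_k\subset\Vt$ be the curve over a node with label $k$, so that
$H\cdot\Lambda_k=0$ and $A\cdot\Lambda_k=1$.  The intersection of a
neighbour with $\Lambda_k$ is $0$ if the corresponding graph leaves that
node unresolved.  Otherwise it is $1$ or $-1$, according as the graph
agrees there with $\Vt$ or with its flop.  Thus $\Delta_k$ has opposite
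signs on $\Lambda_k$ and $\Lambda_{k+4}$, and vanishes on
$\Lambda_{k\pm2}$.  By (H2), the classes $H,A,\Delta_0,\Delta_2$ form a
basis of $N$.  It follows that $K$ acts trivially on $N$, that the only
relation among the $\Lambda_k$ is
\begin{equation*}
\Lambda_0+\Lambda_4=\Lambda_2+\Lambda_6,
\end{equation*}
and that a class is determined by its degree and its intersections with
the $\Lambda_k$.  Linear identities between classes can be checked in this
way.

The four planes $\Lambda_k=0$ in $N/\R H$ are in general position, and cut
it into $14$ chambers.  A chamber is named by the set $S$ of labels $k$
for which $\Lambda_k$ is negative on it; every set occurs except $\{0,4\}$
and $\{2,6\}$.  This chamber is the relative ample cone of the projective
small resolution $V_S$, obtained from $\Vt$ by flopping over the orbits in
$S$.  The nef cones of the $V_S$ fill a neighbourhood of $H$, so these are
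all the marked models on which $H$ is nef.

The planes meet in six lines, and the twelve half-lines are spanned by the
twelve neighbours.  A neighbour in the closed chamber $S$ is nef on $V_S$,
because $V_S\to V$ then factors through the corresponding graph.  So
\begin{equation}\label{eq:span}
\text{\itshape the closed chamber $S$ is spanned by the neighbours that
are nef on $V_S$.}
\end{equation}

\begin{lemma}\label{lem:signs}
Each $t_j$ acts on $A$ by a translation, and modulo $K$ we have
\begin{equation}\label{eq:tri}
\phi_k=\phi_{k\pm2}\,t_{k\pm3},\qquad\text{so that}\qquad
\phi_k^*\nabla_{k\pm2}=\nabla'_{k\pm3}.
\end{equation}
The non-zero intersections of neighbours with the $\Lambda$s are
\begin{equation*}
\Delta_k\cdot\Lambda_k=\nabla_j\cdot\Lambda_{j\pm1}=-1,\qquad
\Delta_k\cdot\Lambda_{k+4}=\nabla'_j\cdot\Lambda_{j\pm1}=1.
\end{equation*}
The map $\phi_0$ induces isomorphisms
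\begin{equation}\label{eq:isos}
V_0\cong W_{1357},\qquad V_{02}\cong W_{571},\qquad
V_{60}\cong W_{713},\qquad V_{602}\cong W_{71}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ and $q$ be nodes with labels $k$ and $k\pm2$, and let
$z=\phi_p(q)$, which has label $k\pm3$.  Both $p$ and $q$ lie on $A$.
For general $x\in A$, Lemma~\ref{lem:add} applied to the pairs $(q,p)$ and
$(x,p)$ gives
\begin{equation*}
t_z(x)=x+q-p,\qquad\phi_p(x)=\phi_q(x+q-p).
\end{equation*}
This proves (\ref{eq:tri}).

If $\nabla'_j$ were negative on some $\Lambda_k$, then the graph of $t_j$
would contain the flop of $\Lambda_k$.  That curve is negative on $A$, and
so would lie in the strict transform of $A$.  But this strict transform is
the graph of a translation, and projects isomorphically to $A$.
This settles the signs for $\nabla'_j$ and $\nabla_j$, on both quintics.

In particular $H,\nabla_0,\nabla_2,\nabla_6$ are nef on $W_{1357}$.
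Their pull-backs by $\phi_0$ are $\Delta_0,H,\nabla'_3,\nabla'_5$, so
$\phi_0$ identifies $W_{1357}$ with some $V_S$ on which these are nef.
The last two classes exclude $2$, $4$ and $6$ from $S$.  Hence
$\Delta_0\cdot\Lambda_4=1$, $\Delta_0\cdot\Lambda_0=-1$ and $S=\{0\}$.
By Lemma~\ref{lem:oct}, a flop over the orbit $2$ or $6$ of $V$ is a flop
over the orbit $3$ or $5$ of $W$ respectively, which gives the other three
isomorphisms.
\end{proof}

Up to relabelling, the nef neighbours of $H$ are therefore as follows.
\begin{equation}\label{eq:table}
\begin{array}{l|l}
\Vt&\nabla'_1,\ \nabla'_3,\ \nabla'_5,\ \nabla'_7\\
V_0&\Delta_0,\ \nabla'_3,\ \nabla'_5\\
V_{02}&\Delta_0,\ \Delta_2,\ \nabla_1,\ \nabla'_5\\
V_{602}&\Delta_0,\ \nabla_7,\ \nabla_1\\
V_{0246}&\nabla_1,\ \nabla_3,\ \nabla_5,\ \nabla_7
\end{array}
\end{equation}

\begin{corollary}\label{cor:six}
Every $V_S$ and every $W_S$ is isomorphic to one of
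$\Vt$, $\Wt$, $V_0$, $W_1$, $V_{02}$, $W_{13}$.
\end{corollary}

\begin{proof}
By (\ref{eq:isos}) and its relabellings we may assume that $S$ has at most
two elements, and all four $V_k$ are isomorphic to $W_{1357}$.
Subtracting $1$ from the labels in the last isomorphism of (\ref{eq:isos})
gives the second step of
\begin{equation}\label{eq:extra}
V_{02}\xrightarrow[\sim]{\ \phi_0\ }W_{571}
\xrightarrow[\sim]{\ \phi_7\ }V_{60}.
\end{equation}
So all four $V_{k,k+2}$ are isomorphic.  The same holds for $W$.
\end{proof}

\begin{lemma}\label{lem:aut}
$\Aut V=\langle K,\iota\rangle$, and $V\not\cong W$.
\end{lemma}

\begin{proof}
Isomorphisms between the quintics are linear, by the Lefschetz theorem.
An automorphism acting trivially on $N$ permutes the members of the
pencil, so by (H1) it normalises $K$.  A general $V$ has trivial
stabiliser in $\mathfrak A_5$, and $\iota$ moves $\Delta_0$, so this
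automorphism lies in $K$.  Thus $K$ is intrinsic, and every isomorphism
$V\to V$ or $V\to W$ normalises it.  The first claim follows.
If $V\cong\beta V$ for a Zariski dense set of $V$, then $\beta$ agrees
with an element of $\mathfrak A_5$.  By Lemma~\ref{lem:beta} its square is
the involution $\nu$, but $\mathfrak A_5$ has no element of order $4$.
\end{proof}

\section{The second Chern class}\label{sec:c2}

\begin{definition}
A \emph{quintic class} is a class $E=f^*H\in N$, where $f$ is a birational
map from $V$ to $V$ or $W$.  The target of $f$ is the \emph{type} of $E$.
The \emph{neighbours} of $E$ are the pull-backs by $f$ of the neighbours
of $H$; they are again quintic classes.
\end{definition}

This makes sense because, by Lemma~\ref{lem:aut}, $E$ determines $f$ up to
$\langle K,\iota\rangle$.  The marked models on which $E$ is nef are the
$14$ resolutions of the target.  In an affine slice of each of their nef
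cones $E$ is a vertex, whose edges lead to its nef neighbours.

For a marked model $X$, put $\gamma_X(D)=\frac1{50}\,c_2(X)\cdot D$.

\begin{lemma}\label{lem:c2}
(i) If $D$ is nef on $X$, then $\gamma_Y(D)\ge\gamma_X(D)\ge0$ for every
marked model $Y$.  The first inequality is strict if $D$ is an ample
divisor on $X$ and $Y\ne X$.

(ii) A quintic class $E$ that is nef on $X$ has $\gamma_X(E)=1$.

(iii) Given a quintic class $E$ and any $D\in N$, there is a marked model
$Y$ on which $E$ is nef, and there are neighbours $E_i$ of $E$, nef on
$Y$, such that
\begin{equation}\label{eq:key}
D=\gamma_Y(D)\,E+\sum_ic_i(E_i-E),\qquad c_i\ge0.
\end{equation}
If $D$ and $E$ are both nef on $X$, we may take $Y=X$.
\end{lemma}

\begin{proof}
(i) For an ample divisor $D$, each of the flops from $Y$ to $X$ given by
(G1) decreases $c_2\cdot D$, by (G2).  The rest follows from continuity
and (G3).

(ii) Nodes are rational singularities, so Riemann--Roch gives
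$5=\chi(X,E)=\frac56+\frac1{12}\,c_2(X)\cdot E$.

(iii) Let $Y$ be a resolution whose closed chamber in $N/\R E$ contains
$D$.  By (\ref{eq:span}) we can write $D=cE+\sum c_i(E_i-E)$ with
$c_i\ge0$.  Applying $\gamma_Y$ and using (ii) gives $c=\gamma_Y(D)$.
\end{proof}

\begin{theorem}\label{thm:min}
Let $X$ be a marked model.

(i) Some quintic class is nef on $X$, so $X$ is isomorphic to a small
resolution of $V$ or $W$.

(ii) Let $\Sigma$ be a non-empty set of quintic classes that are nef on
$X$, containing all the nef neighbours of its members.  Then $\Nef(X)$ is
the closed convex cone generated by $\Sigma$.
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:c2}, the values of $\gamma_X$ on quintic classes are
at least $1$.  They lie in $\frac1{50}\Z$, so some quintic class $E$ gives
the minimum.  Take an ample divisor $D$ on $X$ and apply $\gamma_X$ to
(\ref{eq:key}):
\begin{equation*}
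\gamma_X(D)\ge\gamma_Y(D)\,\gamma_X(E)\ge\gamma_Y(D).
\end{equation*}
By Lemma~\ref{lem:c2}(i), $Y=X$.

(ii) Let $\ell$ be an integral linear form that is non-negative on
$\Sigma$, and let $E\in\Sigma$ minimise it.  If $D$ is nef on $X$, then
(\ref{eq:key}) with $Y=X$ gives $\ell(D)\ge\gamma_X(D)\,\ell(E)\ge0$.
The closed cone generated by $\Sigma$ contains no line, so it is cut out
by such forms $\ell$.
\end{proof}

\section{The nef cones and the classification}\label{sec:nef}

Theorem~\ref{thm:min}(i) and Corollary~\ref{cor:six} already show that
there are at most six minimal models.  To find their nef cones we need
only list neighbours.  For $m,n\in\Z$ put
\begin{equation*}
H_{m,n}=H+m(\nabla'_3-H)+n(\nabla'_5-H)
+\Big(\tbinom m2+\tbinom n2\Big)A.
\end{equation*}

\begin{theorem}\label{thm:cones}
(i) \textup{(Pyramid.)}  $\Nef(V_0)$ is the cone on a pyramid with apex
$\Delta_0$ and base $H_{0,0}$, $H_{1,0}$, $H_{1,1}$, $H_{0,1}$.

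(ii) \textup{(Tiling.)}  $\Nef(\Vt)$ is generated by $A$ and the
$H_{m,n}$.  The group $(\Aut\Vt)/K$ acts on the indices as the group of
all maps $(m,n)\mapsto\pm(m,n)+(m_0,n_0)$.

(iii) \textup{(Lozengoid.)}  $\Nef(V_{02})$ is generated by
$H$, $\Delta_0$, $\Delta_2$, $\nabla_1$, $\nabla'_5$ and
\begin{equation*}
P_0=\nabla_1-H+\Delta_0,\qquad P_2=\nabla_1-H+\Delta_2,\qquad
R=\nabla_1-H+\nabla'_5.
\end{equation*}
\end{theorem}

\begin{proof}
(i) On $W_{1357}$ the nef neighbours of $H$ are the four $\nabla_k$.
The isomorphism $\phi_k\colon V_k\to W_{1357}$ takes $H$ to $\nabla_k$, so
by (\ref{eq:table}) and (\ref{eq:tri}) the nef neighbours of $\nabla_k$
are $H$ and $\nabla_{k\pm2}$.  By Theorem~\ref{thm:min}(ii) these five
classes generate the cone.  They satisfy
$\nabla_0+\nabla_4=\nabla_2+\nabla_6$, so
$\phi_0^*\nabla_4=\nabla'_3+\nabla'_5-H$, and pulling back by $\phi_0$
gives (i).

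(ii) The class $H+A$ is ample on $\Vt$, and $t_j^*(H+A)=\nabla'_j+A$ is
nef, so $t_j$ is an automorphism of $\Vt$.  The $t_j$ commute and fix $A$.
By (\ref{eq:tri}), $t_{j+4}=t_j^{-1}$ and $\phi_0=\phi_4t_5t_3$ modulo
$K$.  Hence
\begin{equation*}
t_j^*H+(t_j^{-1})^*H=\nabla'_j+\nabla'_{j+4}=2H+A,\qquad
(t_3t_5)^*H=\phi_0^*\nabla_4=t_3^*H+t_5^*H-H.
\end{equation*}
These relations and their translates determine all second differences of
the function $(m,n)\mapsto(t_3^mt_5^n)^*H$, and show that it equals
$H_{m,n}$.  The nef neighbours of $H_{m,n}$ are $H_{m\pm1,n}$ and
$H_{m,n\pm1}$, so Theorem~\ref{thm:min}(ii) applies.  Since $\binom m2$ is
convex in $m$, the closed cone generated by the $H_{m,n}$ is the union,
over the unit squares of $\Z^2$, of the cones spanned by $A$ and the four
corresponding classes.

Any automorphism takes $H$ to some $H_{m,n}$.  After composition with
translations it fixes $H$, and so lies in $\langle K,\iota\rangle$.
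Finally $\iota$ conjugates $t_j$ to $t_{j+4}$, so it negates the indices.

(iii) Write $E\to E'$ if $E'$ is one of the neighbours $\Delta$ of $E$, or
equivalently if $E$ is one of the neighbours $\nabla$ of $E'$.
We claim that any path $E\to E'\to E''$ of classes nef on a model closes
up to a parallelogram
\begin{equation}\label{eq:par}
E\to E'\to E''\to E-E'+E''\to E
\end{equation}
of classes nef on that model.  By (\ref{eq:table}) we may take the path to
be $\nabla_1\to H\to\Delta_0$, on $V_{02}$ or $V_{602}$.  The map $\phi_0$
identifies these with $W_{571}$ and $W_{71}$.  On both of them
$\Delta_7=2H+\nabla_0-\nabla_2$ is nef, and
\begin{equation*}
\phi_0^*\Delta_7=2\Delta_0+H-\nabla'_3=\nabla_1-H+\Delta_0.
\end{equation*}
This gives the third arrow of (\ref{eq:par}), and repeating the step gives
the fourth.

On $V_{02}$ we have $\nabla_1\to H\to\Delta_k$ for $k=0,2$, and also
$\nabla'_5\to\Delta_k$ by (\ref{eq:tri}).  So there are four
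parallelograms of nef classes:
\begin{equation}\label{eq:belt}
H\to\Delta_k\to P_k\to\nabla_1\to H,\qquad
\nabla'_5\to\Delta_k\to P_k\to R\to\nabla'_5\qquad(k=0,2).
\end{equation}
Each of $\Delta_0,\Delta_2,\nabla_1,R$ receives two arrows and emits one.
It therefore falls under the fourth row of (\ref{eq:table}), and has no
further nef neighbour.  By (\ref{eq:tri}) the two $\nabla$s in that row
are neighbours of each other; hence so are $H$ and $\nabla'_5$, and so are
$P_0$ and $P_2$.  Each of these last four classes now has four nef
neighbours in our list, which is the most that (\ref{eq:table}) allows.
So Theorem~\ref{thm:min}(ii) applies.
\end{proof}

\begin{theorem}\label{thm:main}
Up to isomorphism, a general \HM\ quintic $V$ has exactly six minimal
models: $\Vt$ and $\Wt$ of tiling type, $V_0$ and $W_1$ of pyramid type,
and $V_{02}$ and $W_{13}$ of lozengoid type.  As $V$ varies they form
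three families, one of each type.  Each of the six underlies infinitely
many marked models.  On the nef cone of each, the automorphism group has a
rational polyhedral fundamental domain.
\end{theorem}

\begin{proof}
The list is complete by Theorem~\ref{thm:min}(i) and
Corollary~\ref{cor:six}.  Models with nef cones of different shapes are
not isomorphic.  The vertices with four edges all have type $V$ for $\Vt$,
$W_1$ and $V_{02}$, and all have type $W$ for the other three models.
Since $V\not\cong W$, the six are distinct.  Since $W$ is again a general
\HM\ quintic, $\Wt$, $W_1$ and $W_{13}$ belong to the families swept out
by $\Vt$, $V_0$ and $V_{02}$.

A model of pyramid or lozengoid type can be marked so that $H$ is nef, by
(\ref{eq:isos}).  Its nef cone has finitely many vertices, while $H$ has
an infinite orbit under $t_3$, so the cone has infinitely many translates.
On $\Wt$ the only nef ray that is not big is spanned by
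$A=6H-\nabla_2-\nabla_6$.  Its pull-back
\begin{equation*}
\phi_0^*A=6\Delta_0-\nabla'_3-\nabla'_5=5(H_{1,0}+H_{0,1})-6A
\end{equation*}
also has an infinite orbit under $t_3$.  So $\Wt$, and by symmetry $\Vt$,
underlies infinitely many marked models.

By Theorem~\ref{thm:cones}(ii), the classes $A,H_{0,0},H_{1,0},H_{0,1}$
span a fundamental domain in $\Nef(\Vt)$, and likewise for $\Wt$.
The other nef cones are rational polyhedral, so automorphisms act on them
through finite groups, for which such a domain always exists.
\end{proof}

\begin{remark}
The four lozengoid-type models of \cite{Fryers01} are $V_{02}$, $V_{60}$,
$W_{13}$ and $W_{71}$.  The first two are distinguished there because no
automorphism of $\Vt$ relates them, but (\ref{eq:extra}) does not come
from such an automorphism.

There is a separate check on this point.  According to
\cite[Theorem 7]{Fryers01}, the half-turn of the lozengoid exchanging $H$
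and $P_0$ is induced by an automorphism $g$.  Then $g^2$ acts trivially on
$N$, so $g^2\in K$.  Also $P_0=(\phi_7\phi_0)^*H$, so $g$ agrees with
$\phi_7\phi_0$ up to $\langle K,\iota\rangle$.  The symmetries of $T$ show
that $\phi_0$ conjugates $(\sigma,\tau)$ to $(\sigma^3,\tau^{-1})$, and
that $\phi_7$ conjugates it to $(\sigma,\tau^2)$.  Thus $g$ acts on $K$ by
the power $\pm3$, and $g^2$ acts by inversion, which is impossible for an
element of $K$.  So that half-turn is a symmetry of the cone only.
\end{remark}

\section{Birational automorphisms and the movable cone}\label{sec:bir}

By Lemma~\ref{lem:aut}, the group $G=\Bir(V)/K$ acts faithfully on $N$.
It has two orbits of quintic classes, and the stabiliser of $H$ is
$\langle\iota\rangle$.

\begin{theorem}
$G$ has a rational polyhedral fundamental domain on the movable cone.
\end{theorem}

\begin{proof}
We use Looijenga's criterion \cite[4.1 and 4.14]{Looijenga14}.
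Let a group of lattice automorphisms preserve an open convex cone $U$
containing no line, and let $U_+$ be the convex hull of the rational
points of $\overline U$.  If the translates of a rational polyhedral cone
$\Pi\subset U_+$ cover $U$, then they cover $U_+$, and there is a rational
polyhedral fundamental domain on $U_+$.

Take $U$ to be the interior of the movable cone.  Choose one marking of
each of the six models, and let $\Pi$ be generated by their six
fundamental domains.  By (G1) the translates of $\Pi$ cover $U$.
They lie in the movable cone, by Theorem~\ref{thm:cones}, so that cone
is $U_+$.
\end{proof}

\begin{theorem}
$G$ is isomorphic to a subgroup of index $8$ in the Coxeter group $C$ on
generators $s_1,\ldots,s_4$ in which $s_1s_2$, $s_2s_3$ and $s_3s_4$ have
order $4$ and the other pairs commute.
\end{theorem}

\begin{proof}
A \emph{corner} is a parallelogram (\ref{eq:par}) with a chosen vertex.
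There are eight corners at $H$, given by the paths
$\nabla_{k\pm1}\to H\to\Delta_k$, and $\iota$ fixes none of them.
So $G$ acts freely on corners, with $2\cdot8/2=8$ orbits.  It suffices to
find a simply transitive action of $C$ on corners that commutes with $G$.

Call an arrow even or odd according as its tail has type $V$ or $W$.
A corner has one arrow of each kind at its vertex.  Let $s_1$
(respectively $s_4$) move the vertex along the even (odd) arrow, keeping
the parallelogram.  Let $s_2$ (respectively $s_3$) keep the vertex and
change only the even (odd) arrow.  An orbit of $\langle s_i,s_j\rangle$
consists of:
\begin{itemize}
\item for $ij=23$, the eight corners at a vertex;
\item for $ij=13$ or $24$, the four corners that use a given arrow;
\item for $ij=14$, the four corners of a parallelogram;
\item for $ij=12$ or $34$, the eight corners of four parallelograms
(\ref{eq:belt}) along a zigzag such as
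$H\to\Delta_0\gets\nabla'_5\to\Delta_2\gets H$.
\end{itemize}
So $C$ acts, and these dihedral subgroups act freely.  Form a complex $Z$
with a vertex for each corner, an edge for each orbit of an $s_i$, and a
disc for each orbit of a pair.  Each component of $Z$ has the Cayley
complex of $C$ as its universal cover, with the stabiliser of a corner as
covering group.  We must therefore show that $Z$ is connected and simply
connected.

Collapse the discs of the first kind to points and those of the second
kind to arrows.  A zigzag bounds the two triangles of the sliced fan that
contain its diagonal (the edge from $H$ to $\nabla'_5$ above), and each
triangle arises once in this way.  So $Z$ is homotopy equivalent to the
union of the triangles and the parallelograms (\ref{eq:par}).  This union
is the $2$-skeleton of the sliced fan with the bases of the pyramids
removed.

The slice of the open movable cone is contractible, and each $3$-cell in
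it is a polytope or is homeomorphic to a half-space.  Its $2$-skeleton is
therefore connected and simply connected.  Removing the bases preserves
this, since the boundary of each base also bounds the four triangles of
its pyramid.
\end{proof}

\end{document}
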